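\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\DeclareMathOperator{\house}{house}
\DeclareMathOperator{\re}{Re}

\title{Zeros just outside the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowla and Blanksby asked whether an integer polynomial of degree $n$ and leading coefficient $q$ that has a zero outside the unit circle must have one of modulus at least $1+c/(qn)$.
We show that this is far from true: in any bound of the shape $1+c(q)/n$, the constant $c(q)$ must be doubly exponentially small in $q$.
We prove that a bound of this shape does hold for all irreducible nonreciprocal polynomials, by extending Smyth's theorem on Mahler measure to every leading coefficient.
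\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $P(z)=q(z-\alpha_1)\cdots(z-\alpha_n)$ be a polynomial with integer coefficients, where $q\ge1$.
Its \emph{house} and its \emph{Mahler measure} are
\[
\house(P)=\max_j|\alpha_j|,\qquad M(P)=q\prod_j\max(1,|\alpha_j|).
\]
We put $m_\infty(P)=\log (M(P)/q)$.
This is positive exactly when $\house(P)>1$, and in that case
\begin{equation}\label{E-house}
m_\infty(P)\le n\log\house(P).
\end{equation}
We write $P^*(z)=z^nP(1/z)$, and say that $P$ is \emph{nonreciprocal} if $P^*\ne\pm P$.
Adding up the moduli of the coefficients of a polynomial gives its \emph{length}.
We use $M$, $m_\infty$ and length for Laurent polynomials too; none of them changes on multiplication by a power of $z$.

For $q=1$, Schinzel and Zassenhaus \cite{SZ} conjectured that $\house(P)>1$ implies $\house(P)\ge1+c/n$, with $c>0$ absolute.
Smyth \cite{Smyth1971} proved more than this for irreducible nonreciprocal $P$, namely that $m_\infty(P)\ge\log1.3247\ldots$, and Dimitrov \cite{Dimitrov} proved the conjecture in full.
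In the same paper Dimitrov records, as an open problem, an extension that he attributes to Chowla and Blanksby: for arbitrary $q$, does $\house(P)>1$ imply
\begin{equation}\label{E-CB}
\house(P)\ge 1+\frac{c}{qn}\ ?
\end{equation}

Taken literally, \eqref{E-CB} fails already for $qz^3+qz+1$.
This has one real zero $\beta$, lying in $(-1/q,0)$, and its other two zeros have modulus $\sqrt{1+\beta^2}<1+1/(2q^2)$.
Such an example might suggest merely replacing $q$ by a power of $q$, and it says nothing about large $n$.
The substance of the problem is therefore whether there is a bound
\begin{equation}\label{E-cq}
\house(P)\ge1+\frac{c(q)}{n}\qquad\text{with }c(q)>0,
\end{equation}
and how $c(q)$ can depend on $q$.

\subsection{The size of the constant}
Our first result is that no power of $q$, and no exponential function of $q$, can repair \eqref{E-CB}.

\begin{theorem}\label{T-small}
For every integer $q\ge466$ there are infinitely many irreducible nonreciprocal polynomials $P\in\Z[z]$, with leading coefficient at most $q$, for which
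\[
0<\deg(P)\log\house(P)\le 2^{-2^{q/8-58}}.
\]
\end{theorem}

\subsection{Nonreciprocal polynomials}
Nevertheless \eqref{E-cq} is true for the class of polynomials in Theorem \ref{T-small}.
As in Smyth's theorem, it comes from a lower bound for $m_\infty$ that does not involve the degree.

\begin{theorem}\label{T-nonrec}
For every $q\ge1$ there is a constant $c(q)>0$ with the following property.
If $P\in\Z[z]$ is irreducible and nonreciprocal, has leading coefficient at most $q$, and has a zero outside the unit circle, then
\[
m_\infty(P)\ge c(q),\qquad\text{and hence}\qquad \house(P)\ge1+\frac{c(q)}{\deg P}.
\]
\end{theorem}

In particular, \eqref{E-cq} holds for all irreducible polynomials of odd degree.

When $|P(0)|$ exceeds the leading coefficient, the theorem follows on multiplying the zeros together.
Smyth's argument uses the fact that $P/P^*$ has modulus $1$ at the origin.
Pisot's compact families \cite{Pisot}, which do allow $q>1$, likewise consist of rational functions of modulus at least $1$ there.
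The new difficulty is the case where $|P(0)|$ is smaller than the leading coefficient.
Then nothing forces a zero to lie outside the circle, and Theorem \ref{T-small} shows how narrowly a polynomial can miss having all its zeros inside.

\subsection{Rational functions of bounded height}
For nonzero $P,R\in\Z[z]$ with no common zero, define
\[
H(P,R)=\exp\left(\frac1{2\pi}\int_0^{2\pi}\log\max\bigl(|P(e^{i\theta})|,|R(e^{i\theta})|\bigr)\,d\theta\right).
\]
Theorem \ref{T-nonrec} is obtained by taking $R=P^*$ in the next result, where $P$ may be reducible or reciprocal.

\begin{theorem}\label{T-height}
For every $H\ge1$ there is a constant $\kappa(H)>0$ such that $H(P,R)\le H$ implies that either $m_\infty(P)=0$ or $m_\infty(P)\ge\kappa(H)$.
\end{theorem}

Taking $R=1$ instead gives the following.
For $q=1$ it is due to Dobrowolski, Lawton and Schinzel \cite{DLS}.

\begin{corollary}\label{C-sparse}
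For all $k,q\ge1$ there is a constant $c(k,q)>0$ such that every $P\in\Z[z]$ with at most $k$ nonzero terms and leading coefficient at most $q$ has either $m_\infty(P)=0$ or $m_\infty(P)\ge c(k,q)$.
\end{corollary}

Two things are left open.
We do not prove \eqref{E-cq} for arbitrary reciprocal polynomials with $q\ge2$.
(For these, the stronger conclusion of Theorem \ref{T-nonrec} would contain Lehmer's Conjecture.)
Also, the proof of Theorem \ref{T-height} ends with a compactness argument, so it gives no explicit lower bound for $c(q)$ to set against Theorem \ref{T-small}.

\section{Preliminary results}

For a nonzero Laurent polynomial $F(x_1,\dots,x_r)$, let $\log M(F)$ be the mean of $\log|F|$ over the torus $|x_1|=\dots=|x_r|=1$.
For $e\in\Z^r$ we abbreviate $F(z^{e_1},\dots,z^{e_r})$ to $F(z^e)$.
A sequence $e^{(1)},e^{(2)},\dots$ in $\Z^r$ is \emph{generic} if each nonzero vector of $\Z^r$ is orthogonal to only finitely many of its terms.
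We quote two known facts about such sequences.

\begin{lemma}[Lawton \cite{Lawton}; see also Boyd \cite{Boyd}]\label{L-Lawton}
If $F\ne0$ and $(e^{(i)})$ is generic, then $M(F(z^{e^{(i)}}))\to M(F)$ as $i\to\infty$.
\end{lemma}

\begin{lemma}[Bombieri and Zannier; see Zannier's appendix to \cite{Schinzel}]\label{L-BZ}
Let $F$ and $G$ be coprime elements of $\Q[x_1^{\pm1},\dots,x_r^{\pm1}]$.
There is a finite set of nonzero vectors in $\Z^r$ such that, if $e\in\Z^r$ is orthogonal to none of them, then every nonzero common zero of $F(z^e)$ and $G(z^e)$ is a root of unity.
\end{lemma}

Theorem \ref{T-small} rests on a cosine polynomial that has a small mean and only just fails to be nonnegative.
We build it by repeated squaring, which is the standard source of doubly exponential examples in real algebraic geometry (see for instance \cite{JP}).
What matters here is that each squaring adds only $8$ to the mean.

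\begin{lemma}\label{L-cosine}
For every $r\ge2$ there are integers $w_0,\dots,w_D$, with $w_0=8r+449$, such that $w(z)=w_0+\sum_{j=1}^Dw_j(z^j+z^{-j})$ satisfies
\[
-2^{-2^r-2}\le\min_{|z|=1}w(z)<0.
\]
\end{lemma}

\begin{proof}
For real $t_1,\dots,t_r$ put
\[
W=(5t_1-1)^2+\sum_{i=1}^{r-2}(t_{i+1}-t_i^2)^2+4(t_r-t_{r-1}^2)^2+64t_r^4-t_r^2.
\]
At the point $t_i=5^{-2^{i-1}}$ we have $W=t_r^2(64t_r^2-1)<0$.

Now take any point where $W<0$, and write $\tau=|t_r|$ and $s_i=2|t_i|$.
Each nonnegative term of $W$ is then less than $\tau^2$, so that
\[
0<\tau<\tfrac18,\qquad |5t_1-1|<\tau,\qquad |t_r-t_{r-1}^2|<\tfrac12\tau,
\]
and $|t_{i+1}-t_i^2|<\tau$ for $i\le r-2$.
We claim that
\begin{equation}\label{E-chain}
s_i^2>s_{i+1}\quad\text{and}\quad s_i>4\tau\qquad(1\le i\le r-1).
\end{equation}
For $i=r-1$ this holds because $s_{r-1}^2>2\tau=s_r$ and $2\tau>16\tau^2$.
If $i\le r-2$ and $s_{i+1}>4\tau$, then $t_i^2>|t_{i+1}|-\tau>|t_{i+1}|/2$, and so $s_i^2>s_{i+1}>4\tau>16\tau^2$.
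This proves \eqref{E-chain} by downward induction.
Since $s_1<9/20<1/2$, we get $2\tau=s_r<2^{-2^{r-1}}$, and therefore $W\ge-\tau^2>-2^{-2^r-2}$.

Substitute $t_i=x_i+x_i^{-1}$.
The constant terms of $t_i$, $t_i^2$ and $t_i^4$ are $0$, $2$ and $6$, so that of $W$ is
\[
51+8(r-2)+32+384-2=8r+449.
\]
On the torus, $W$ is negative on a nonempty open set.
Finally define $w(z)$ by putting $x_i=z^{\ell^{i-1}}$, for a large integer $\ell$.
All exponents in $W$ lie in $[-4,4]$, so the constant term is unchanged once $\ell\ge5$.
By choosing the first $r$ base-$\ell$ digits of $\arg(z)/2\pi$ we can bring $(x_1,\dots,x_r)$ within $O(1/\ell)$ of any given point of the torus.
Hence $w$ takes a negative value on the unit circle when $\ell$ is large.
\end{proof}

The rest of this section is needed for Theorem \ref{T-height}.
We start with a consequence of Jensen's formula.

\begin{lemma}\label{L-Jensen}
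Let $F=\sum_ua_ux^u$ be a nonzero Laurent polynomial in $r$ variables, and let $e\in\Z^r$.
Suppose that the integers $u\cdot e$ with $a_u\ne0$ are distinct, and that the largest is $u_0\cdot e$.
If $M(F)=|a_{u_0}|$, then $m_\infty(F(z^e))=0$.
\end{lemma}

\begin{proof}
For $\zeta$ on the torus, put $F_\zeta(z)=F(\zeta_1z^{e_1},\dots,\zeta_rz^{e_r})$.
The exponents of $F_\zeta$ and the moduli of its coefficients do not depend on $\zeta$.
Thus
\[
\log M(F_\zeta)-\log|a_{u_0}|=\sum_{F_\zeta(\alpha)=0,\ |\alpha|>1}\log|\alpha|
\]
is a continuous nonnegative function of $\zeta$.
By Fubini's theorem its mean is $\log M(F)-\log|a_{u_0}|=0$.
So it vanishes everywhere, and in particular at $\zeta=(1,\dots,1)$.
\end{proof}

Next we need almost invariant sets of integers, of bounded size.
These come from the usual argument for groups of polynomial growth.

\begin{lemma}\label{L-Folner}
For every $k\ge1$ and $\eps>0$ there is an integer $L(k,\eps)$ with the following property.
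Given any integers $n_1,\dots,n_k$, there is a nonempty set $S\subset\Z$ with $|S|\le L(k,\eps)$ and
\[
|(S+n_j)\setminus S|\le\eps|S|\qquad(1\le j\le k).
\]
\end{lemma}

\begin{proof}
Let $S_t$ be the set of all sums $c_1n_1+\dots+c_kn_k$ with integers $0\le c_j\le t$.
Then $|S_t|\le(t+1)^k$, and $S_{t+1}$ contains $S_t$ and each $S_t+n_j$.
Choose a positive integer $T$ with $(1+\eps)^T>(T+1)^k$.
Some $t<T$ must have $|S_{t+1}|\le(1+\eps)|S_t|$.
Take $S=S_t$ and $L(k,\eps)=(T+1)^k$.
\end{proof}

The main step is to show that a rational function of bounded height is a quotient of two polynomials of bounded length, whatever its degree.

\begin{prop}\label{P-short}
For every $H\ge1$ there is a constant $K(H)$ such that, if $H(P,R)\le H$, then $P/R=A/B$ for some nonzero $A,B\in\Z[z,z^{-1}]$ of length at most $K(H)$.
\end{prop}

The proof is modelled on the Hankel determinant arguments of Pisot, Salem \cite{Salem} and Cantor \cite{Cantor}, in which Hadamard's inequality and the square-summability of a sequence of coefficients force a determinant to vanish.
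In place of consecutive shifts of that sequence, we use the shifts supplied by Lemma \ref{L-Folner}.
This is what makes the result independent of the degree.

\begin{proof}
The function $\max(|P|,|R|)$ is continuous and positive on the unit circle.
Let $O$ be the outer function on the unit disc that has this modulus on the circle and has $O(0)>0$.
Then $1/O$ is bounded and holomorphic in the disc, and $O(0)=H(P,R)\le H$.
We proceed in three steps.

\smallskip
(a) \emph{A lower bound for determinants.}
Let $U_1,\dots,U_s\in\Z[z,z^{-1}]$ be linearly independent.
We claim that there are distinct integers $v_1,\dots,v_s$ for which the Fourier coefficients of the functions $U_j/O$ satisfy
\begin{equation}\label{E-lower}
\Bigl|\det\bigl(\widehat{U_j/O}\,(v_l)\bigr)_{1\le j,l\le s}\Bigr|\ge H^{-s}.
\end{equation}
A unimodular change of basis does not alter the left side.
So, passing to echelon form, we may assume that the lowest exponents of $U_1,\dots,U_s$ are strictly increasing, and we take these as $v_1,\dots,v_s$.
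The matrix is now triangular, and each diagonal entry is a nonzero integer divided by $O(0)$.
This gives \eqref{E-lower}.

Give Laurent polynomials the norm $\|U/O\|_2$, taken with respect to the uniform probability measure on the circle.
Orthogonal projection does not increase volumes.
Hence \eqref{E-lower} shows that any lattice of rank $s$ in $\Z[z,z^{-1}]$ has covolume at least $H^{-s}$ in its real span.

\smallskip
(b) \emph{A relation with few terms.}
Put $f=P/O$ and $g=R/O$, and for $n\in\Z$ let
\[
\omega(n)=|\hat f(n)|^2+|\hat g(n)|^2.
\]
As $|f|\le1$ and $|g|\le1$ on the circle, we have $\sum_n\omega(n)\le2$.
Choose distinct integers $n_1,n_2,\dots$ in turn, each maximising $\omega$ among the integers not yet chosen.

Let $\eps=1/(7H^4)$, and define $k_0=1$ and $k_{i+1}=k_i+L(k_i,\eps)$.
The intervals $(k_i,k_{i+1}]$ are disjoint.
So for some $i\le2/\eps$ the number $k=k_i$ satisfies
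\begin{equation}\label{E-block}
\sum_{k<j\le k+L(k,\eps)}\omega(n_j)\le\eps.
\end{equation}
Take $S$ from Lemma \ref{L-Folner} for $n_1,\dots,n_k$, and put $m=|S|$.
Note that $m$ is bounded in terms of $H$ alone.

We claim that the $2m$ Laurent polynomials $z^bP$ and $z^bR$, for $b\in S$, are linearly dependent.
If not, then (a) provides a $2m\times2m$ matrix whose determinant $\Delta$ has $|\Delta|^2\ge H^{-4m}$.
Its columns are indexed by distinct integers $v$, and the column indexed by $v$ has squared norm
\[
\sum_{b\in S}\omega(v-b)\le2.
\]
Choose a set $V$ of $m$ column indices that do not belong to $S$, and consider
\[
\Sigma=\sum_{v\in V}\sum_{b\in S}\omega(v-b).
\]
For each $j\le k$, at most $\eps m$ pairs $(v,b)$ have $v-b=n_j$, by the choice of $S$.
Together these pairs contribute at most $2\eps m$ to $\Sigma$.
For each fixed $b$, the remaining differences $v-b$ are at most $L(k,\eps)$ distinct integers, none of which is among $n_1,\dots,n_k$.
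By the ordering of the $n_j$ and \eqref{E-block}, they contribute at most $\eps$.
Hence $\Sigma\le3\eps m$.
By the inequality of the arithmetic and geometric means, the squared norms of the columns in $V$ have product at most $(3\eps)^m$.
Hadamard's inequality now gives
\[
|\Delta|^2\le2^m(3\eps)^m<H^{-4m},
\]
a contradiction.
This proves the claim.

\smallskip
(c) \emph{The coefficients of the relation.}
Let $U_0,\dots,U_s$ be a minimal dependent subfamily of these $2m$ polynomials, and let $\sum_jc_jU_j=0$, where the $c_j$ are integers with greatest common divisor $1$.
By minimality no $c_j$ is zero, and the $U_j$ generate a lattice $\Lambda$ of rank $s$.
Omitting $U_j$ leaves a basis of a sublattice of index $|c_j|$ in $\Lambda$.
That sublattice has covolume at most $1$, since all our polynomials have norm at most $1$.
But $\Lambda$ has covolume at least $H^{-s}$, by (a).
Thus $|c_j|\le H^{2m}$ for all $j$.

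Collecting the multiples of $P$ and of $R$, we obtain $BP=AR$, where $A$ and $B$ have length at most $2mH^{2m}$.
They are not both zero, and so neither is zero.
\end{proof}

\section{Proof of Theorem \ref{T-small}}

Put $r=\lfloor(q-450)/8\rfloor$, so that $r\ge2$ and $r>q/8-58$.
Take $w$ from Lemma \ref{L-cosine}, write $\eta=2^{-2^r-2}$, and define
\[
G(z)=w_0+2\sum_{j=1}^Dw_jz^{-j}.
\]
Then $G(z)+G(1/z)=2w(z)$, and $\re G=w$ on the unit circle.
Since $G$ is holomorphic for $|z|\ge1$, including at infinity, the minimum principle gives
\begin{equation}\label{E-re}
\re G(z)\ge-\eta\qquad(|z|\ge1).
\end{equation}
For $N\ge3D$ consider the integer polynomial
\[
P_N(z)=z^D\bigl(z^N(G(z)+1)-(G(z)-1)\bigr).
\]
It has degree $N+D$ and leading coefficient $w_0+1=8r+450\le q$.
We establish three facts about its zeros.

\begin{itemize}
\item[(a)] \emph{For large $N$, there is a zero outside the unit circle.}
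On the circle we have $|G+1|^2-|G-1|^2=4w$, so that $|G-1|>|G+1|$ on some arc.
Apply Lemma \ref{L-Lawton} to $y(G(x)+1)-(G(x)-1)$ and the vectors $(1,N)$.
With Jensen's formula in the variable $y$, this gives
\begin{align*}
\lim_{N\to\infty}\log M(P_N)&=\frac1{2\pi}\int_0^{2\pi}\log\max\bigl(|G(e^{i\theta})+1|,|G(e^{i\theta})-1|\bigr)\,d\theta\\
&>\log M(G+1)\ge\log(w_0+1).
\end{align*}
So $m_\infty(P_N)>0$ for all large $N$.

\item[(b)] \emph{Any zero $\alpha$ with $|\alpha|>1$ has $N\log|\alpha|\le3\eta$.}
By \eqref{E-re} we have $|G(\alpha)+1|\ge1-\eta$, and
\[
|\alpha|^{2N}=\left|\frac{G(\alpha)-1}{G(\alpha)+1}\right|^2=1-\frac{4\re G(\alpha)}{|G(\alpha)+1|^2}\le\left(\frac{1+\eta}{1-\eta}\right)^2.
\]
As $\eta\le1/64$, the assertion follows.

\item[(c)] \emph{For large $N$, if $\alpha$ is a zero with $|\alpha|>1$, then $1/\alpha$ is not a zero.}
If it were, then multiplying the equations satisfied by $\alpha$ and $1/\alpha$ would give
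\[
(G(\alpha)+1)(G(1/\alpha)+1)=(G(\alpha)-1)(G(1/\alpha)-1),
\]
that is, $w(\alpha)=0$.
But $w$ has only finitely many zeros, and when $N$ is large none of them satisfies $0<N\log|\alpha|\le3\eta$.
\end{itemize}

For large $N$, choose a zero $\alpha$ of $P_N$ with $|\alpha|>1$, and let $P$ be its minimal polynomial over $\Z$.
By (c), $P$ is nonreciprocal.
By Gauss's lemma its leading coefficient divides $w_0+1$.
All its zeros are zeros of $P_N$, so (b) gives
\[
0<\deg(P)\log\house(P)\le(N+D)\frac{3\eta}{N}\le4\eta=2^{-2^r}.
\]
Finally, $\house(P)>1$ while $\house(P)\to1$ as $N\to\infty$, so infinitely many different $P$ arise in this way.
\qed

\section{Proofs of Theorems \ref{T-nonrec} and \ref{T-height}}

We prove Theorem \ref{T-height} first.
The passage from polynomials of bounded length to a single polynomial in several variables is of the kind used in \cite{Smyth2018} and \cite{DS}.

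\begin{proof}[Proof of Theorem \ref{T-height}]
Suppose that the theorem fails for some $H$.
Then there is a sequence of pairs $(P_i,R_i)$ with
\begin{equation}\label{E-seq}
H(P_i,R_i)\le H,\qquad m_\infty(P_i)>0,\qquad m_\infty(P_i)\to0.
\end{equation}
By Proposition \ref{P-short}, $P_i/R_i=A_i/B_i$ with $A_i$ and $B_i$ of bounded length.
Along a subsequence, the lists of nonzero coefficients of $A_i$ and $B_i$ are constant.
Assigning one variable to each term, we find an integer $r$, fixed Laurent polynomials $F,G\in\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$, and vectors $e^{(i)}\in\Z^r$ such that
\begin{equation}\label{E-rep}
\frac{P_i(z)}{R_i(z)}=\frac{F(z^{e^{(i)}})}{G(z^{e^{(i)}})},\qquad G(z^{e^{(i)}})\ne0,
\end{equation}
for infinitely many $i$.
Among all representations \eqref{E-rep} that are valid for infinitely many $i$, choose one with $r$ least, and discard the other indices $i$.
We have $r\ge1$, since $P_i$ has a zero that is not a zero of $R_i$.
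Cancelling any common factor, we may assume that $F$ and $G$ are coprime.

The sequence $(e^{(i)})$ is generic.
For otherwise infinitely many of its terms would lie in a sublattice of $\Z^r$ of rank $r-1$, with basis $b_1,\dots,b_{r-1}$ say.
Writing $b_l=(b_{l1},\dots,b_{lr})$, the substitution $x_j=\prod_ly_l^{b_{lj}}$ would then give a representation \eqref{E-rep} in $r-1$ variables.

Since $P_i$ and $R_i$ are coprime, \eqref{E-rep} shows that
\[
F(z^{e^{(i)}})=U_i(z)P_i(z),\qquad G(z^{e^{(i)}})=U_i(z)R_i(z)
\]
for some $U_i\in\Q[z,z^{-1}]$.
By Lemma \ref{L-BZ}, for large $i$ every nonzero zero of $U_i$ is a root of unity.
For such $i$, therefore,
\begin{equation}\label{E-same}
m_\infty(F(z^{e^{(i)}}))=m_\infty(P_i).
\end{equation}

Write $F=\sum_ua_ux^u$.
As our sequence is generic, for large $i$ the integers $u\cdot e^{(i)}$ with $a_u\ne0$ are distinct.
Passing to a further subsequence, we may assume that the largest of them always comes from the same vector $u_0$.
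Then \eqref{E-same} reads
\[
\log M(F(z^{e^{(i)}}))=\log|a_{u_0}|+m_\infty(P_i).
\]
Letting $i\to\infty$, and using Lemma \ref{L-Lawton} and \eqref{E-seq}, we obtain $M(F)=|a_{u_0}|$.
But now Lemma \ref{L-Jensen} and \eqref{E-same} give $m_\infty(P_i)=0$ for all large $i$ in the subsequence, contrary to \eqref{E-seq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-nonrec}]
We may assume that $m_\infty(P)\le\log2$, so that $M(P)\le2q$.
As $P$ is irreducible and has a zero outside the circle, $P(0)\ne0$, and $P^*$ is irreducible of the same degree.
If the two had a common zero, then $P^*=\lambda P$ for a constant $\lambda$, and $P^{**}=P$ would force $\lambda=\pm1$.
So they have no common zero.
On the unit circle $|P^*|=|P|$, whence $H(P,P^*)=M(P)\le2q$.
By Theorem \ref{T-height} we can take $c(q)=\min(\log2,\kappa(2q))$.
The bound for the house then follows from \eqref{E-house}.
\end{proof}

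\begin{proof}[Proof of Corollary \ref{C-sparse}]
We may assume that $k\ge2$ and, as before, that $M(P)\le2q$.
Dobrowolski and Smyth \cite[Theorem 1]{DS} showed that the coefficients of a polynomial with at most $k$ terms have modulus at most $2^{k-2}M(P)$.
So $P$ has length at most $2^{k-1}kq$, and hence $H(P,1)\le2^{k-1}kq$.
Now apply Theorem \ref{T-height}.
\end{proof}

\end{document}
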